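\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Power-law bound on the zero-temperature spin polarization of the
dilute two-component fermionic hard-core gas in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum Monte Carlo calculations find no ferromagnetic fluid in the
two-dimensional gas of spin-1/2 hard-core fermions, but they rely on the
fixed-node approximation and do not examine partial polarization.  We treat
all polarizations $\zeta$ rigorously at low density $\rho$, in the
thermodynamic limit.  The interaction is any repulsive potential with a core of
size $b$ and a tail no larger than $br^{-3}$.  We prove that polarizing the gas
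costs an energy density of at least $c\rho^2\zeta^2/\ln(2/|\zeta|)$ whenever
$|\zeta|\geq(\rho b^2)^\kappa$, where $c$ and $\kappa$ are positive absolute
constants.  The ground-state polarization is therefore bounded by a power of the
gas parameter.  Earlier rigorous results bound it only by a power of the inverse
logarithm of the gas parameter.
\end{abstract}

\maketitle

\section{Introduction}

Cold gases have brought within experimental reach the old question of whether
repulsion alone can polarize a Fermi fluid.\cite{jo}  Near a Feshbach resonance
the answer is obscured by decay into molecules,\cite{pekker} which has drawn
attention to interactions that support no bound state.  Microwave-dressed polar
molecules in a plane are one example.\cite{cooper}  They can be described by a
hard core with an $r^{-3}$ tail.

Drummond, Cooper, Shlyapnikov, and Needs\cite{drummond} studied this
two-dimensional (2D) model by quantum Monte Carlo (QMC) methods.  They found that
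the paramagnetic fluid freezes before a fully polarized fluid can become stable,
and that a weak tail does not change this.  Comparin \textit{et
al.}\cite{comparin} reached the same conclusion for purely dipolar repulsion.
Both conclusions rest on fixed-node energies of the two extreme polarizations.
Intermediate polarizations can matter: when only unlike spins repel, QMC data
suggest a narrow partially polarized phase.\cite{pilati}

Rigorous information is confined to the dilute gas.  Lieb, Seiringer, and
Solovej\cite{lss} determined the energy density for finite-range repulsion with
an error $O(\rho^2|\ln\rho a^2|^{-11/10})$, where $\rho$ is the density and $a$
is the scattering length.  Their formula bounds the ground-state polarization by
$O(|\ln\rho a^2|^{-11/20})$.  Hainzl, Saxler, and Seiringer\cite{hss} recently
obtained the next term of the energy as an upper bound.  An expansion of this
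kind, carried to any finite order, can bound the polarization only by a power of
$1/|\ln\rho a^2|$.

Here we prove a bound that is a power of the gas parameter itself, for hard cores
with or without a repulsive $r^{-3}$ tail.  The proof has three parts.  We replace
the interaction by a weak one, with an error that is a power of the density.  We
then open a small gap with an auxiliary singlet pairing field and sum the
perturbation series to all orders.  Finally, convexity removes the pairing field.

Softening a hard core goes back to Dyson\cite{dyson} and is central to
Refs.~\onlinecite{lss} and \onlinecite{hss}; we need a more accurate version,
which we obtain from the Feynman--Kac formula.  The summation uses the angular
sectors of Feldman, Magnen, Rivasseau, and Trubowitz.\cite{fmrt}  With these,
Disertori and Rivasseau\cite{dr} and Benfatto, Giuliani, and
Mastropietro\cite{bgm} constructed weakly coupled 2D Fermi liquids down to
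exponentially small positive temperatures, at fixed ultraviolet cutoff.  Our norms
are modeled on those of Feldman, Kn\"orrer, and Trubowitz,\cite{fkt} and our use
of Wick ordering follows Salmhofer.\cite{salmhofer}  Those constructions cover
neither hard cores nor the ground-state polarization, so we derive the multiscale
estimates that we need.

Section~\ref{sec:model} defines the model and states the theorem.
Section~\ref{sec:core} removes the hard core.  Section~\ref{sec:rg} develops the
expansion for the infinite system, and Sec.~\ref{sec:finite} transfers it to a
finite cell with external fields.  The theorem is deduced in
Sec.~\ref{sec:phase}, and Sec.~\ref{sec:conclusions} describes its scope.

\section{Hard-core model \label{sec:model}}

\subsection{Hamiltonian}

In units with $\hbar^2/2m=1$, we consider spin-1/2 fermions in the plane with
\begin{equation}
H=-\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}).
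\end{equation}
The potential is measurable, takes values in $[0,\infty]$, and satisfies
\begin{equation}
v(r)\leq b/r^3\qquad\text{for } r>b. \label{eq:class}
\end{equation}
Twice the Hamiltonian of Ref.~\onlinecite{drummond}, with core diameter $D$ and
tail $\Lambda r^{-3}$, $\Lambda\geq0$, has this form with $\rho=1/\pi$ and
$b=\max(D,2\Lambda)$.

Let $e(\rho,\zeta)$ be the thermodynamic limit of the ground-state energy per unit
area at spin densities $\rho_{\uparrow,\downarrow}=\rho(1\pm\zeta)/2$.  This limit
exists and is a convex, symmetric function of
$(\rho_\uparrow,\rho_\downarrow)$.\cite{robinson}

\subsection{Main result}

\begin{theorem}
There are absolute constants $c,\kappa,x_0>0$ such that, for every potential
satisfying Eq.~\eqref{eq:class} and every density with $\rho b^2\leq x_0$,
\begin{equation}
e(\rho,\zeta)-e(\rho,0)\geq c\,\rho^2\frac{\zeta^2}{\ln(2/|\zeta|)}
\qquad\text{for }(\rho b^2)^\kappa\leq|\zeta|\leq1. \label{eq:main}
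\end{equation}
In particular, every polarization that minimizes the energy satisfies
$|\zeta|<(\rho b^2)^\kappa$.
\end{theorem}

Below, $c$ and $C$ denote positive constants that may change from line to line
and do not depend on $v$, $\rho$, or the scale index.

\subsection{Choice of scales}

By convexity and symmetry, $e$ has a supporting plane at $(\rho/2,\rho/2)$ with
equal slopes $\mu$.  The free kinetic energy bounds $e$ from below by $\pi\rho^2$.
Putting each particle in its own cell bounds it from above by $C\rho^2$, also at
density $2\rho$.  Hence $c\rho\leq\mu\leq C\rho$.  We choose the unit of length so
that $\mu=2$.  Then $\rho$ is of order one and $b^2$ is comparable with the gas
parameter.  The pressure in a Zeeman field $|h|\leq1/2$ is
\begin{equation}
p(h)=\sup_{\rho',\zeta}\left[2\rho'+h\rho'\zeta-e(\rho',\zeta)\right].
\end{equation}
Since $p(0)=2\rho-e(\rho,0)$, we have
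\begin{equation}
e(\rho,\zeta)-e(\rho,0)\geq h\rho|\zeta|-[p(h)-p(0)]. \label{eq:legendre}
\end{equation}

Let $M$ be a large constant, to be fixed in Lemma~\ref{lem:scale}, and let $J$ be a
large integer.  We define an energy $\delta$, a cell size $L$, a range $R$, and a
momentum cutoff $K$ by
\begin{equation}
\delta=M^{-J},\qquad L=\delta^{-3},\qquad R=L^{-200},\qquad K=L^{410}.
\end{equation}
We assume that
\begin{equation}
b\leq L^{-n_1}, \label{eq:dilute}
\end{equation}
where $n_1\geq1000$ is a constant that will be fixed last.  No exponent has been
optimized.

\section{Removal of the hard core \label{sec:core}}

\subsection{Periodic cells and the long-range tail}

Let $v_R$ equal $v$ for $r\leq R$ and vanish for $r>R$.  For a potential
$v'\geq0$ of range $R$, let $-L^2p_L^{v'}(h)$ be the lowest eigenvalue of
$H-2N-h(N_\uparrow-N_\downarrow)$ in Fock space, in a periodic square of side $L$.
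This eigenvalue is nonpositive, and the kinetic energy of $N$ fermions is at least
$cN^2/L^2-C$.  A ground state therefore has
\begin{equation}
N\leq CL^2,\qquad\langle H\rangle\leq CL^2. \label{eq:apriori}
\end{equation}

\begin{lemma}\label{lem:box}
$|p(h)-p_L^{v_R}(h)|\leq CL^{-2/3}$.
\end{lemma}

\begin{proof}
We use the standard box method.\cite{robinson,hss}  Put $\ell=L^{1/3}$.  Let
$\tau_n$ be the translates, by a square lattice of spacing $L'$, of a function
supported in a square of side $L'+\ell$, with $\sum\tau_n^2=1$ and
$\sum|\nabla\tau_n|^2\leq C/\ell^2$.

First take $L'=L$ and multiply the periodic ground state by
$\prod_i\tau_0({\bf r}_i)$.  This preserves the norm, raises the kinetic energy by
at most $CN/\ell^2$, and does not raise the energy of $v_R$.  Tile the plane with
copies of this state at spacing $L+\ell+1$.  The tail $v-v_R$, including the
interaction between copies, costs at most $CN^2b/R^3\leq C$ per copy.  Thus
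$p\geq p_L^{v_R}-C(\ell^{-2}+\ell/L)$.

Next take $L'=L-\ell-1$.  Localize each particle of a large system with the
$\tau_n$, at a cost of $C/\ell^2$ per particle.  Drop the tail and all
interactions between particles assigned to different squares.  Each square embeds
in the periodic cell without creating new interactions.  By
Eq.~\eqref{eq:apriori}, shifting the chemical potential by $C/\ell^2$ changes
$p_L^{v_R}$ by $O(\ell^{-2})$.  Thus $p\leq p_L^{v_R}+C(\ell^{-2}+\ell/L)$.
\end{proof}

\subsection{Two-body behavior}

Write $B_r$ for the disk of radius $r$, and define
\begin{equation}
\lambda=\min\left\{\int_{B_R}\left(2|\nabla f|^2+v|f|^2\right):\ f=1\text{ on }
\partial B_R\right\}. \label{eq:lambda}
\end{equation}
The minimizer $f_v$ is radial and lies between 0 and 1.  The trial function
$\max\{0,\ln(r/b)\}/\ln(R/b)$ gives $\lambda\leq C/\ln(R/b)$.  By
Eq.~\eqref{eq:dilute},
\begin{equation}
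\lambda J\leq C/n_1, \label{eq:small}
\end{equation}
which can be made as small as we wish.

For a constant potential $2\alpha^2$ on $B_R$, the minimum in
Eq.~\eqref{eq:lambda} is $4\pi\alpha RI_1(\alpha R)/I_0(\alpha R)$.  We can
therefore choose a potential $w\geq0$, constant on $B_R$ and zero outside, that has
the same $\lambda$ as $v$.  It satisfies $\int w\leq2\lambda$ and $w\leq R^{-2}$.
Both minimizers $f_v$ and $f_w$ continue to $r>R$ as the same harmonic function
$f=1+(\lambda/4\pi)\ln(r/R)$.

\begin{lemma}\label{lem:two}
For $0<t\leq1$, the two-particle semigroups $e^{-tH}$ for $v_R$ and $w$ in the
periodic cell differ in operator norm by at most $Ct^{-3}R^{1/2}$.
\end{lemma}

Semigroups and resolvents are understood to vanish on functions supported inside a
hard core.

\begin{proof}
At fixed total momentum the problem reduces to $T_v=-2\nabla^2+v_R$ and
$T_w=-2\nabla^2+w$, with twisted boundary conditions.  For unit vectors $g_1,g_2$,
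let $\phi_1=(T_v+1)^{-1}g_1$ and $\phi_2=(T_w+1)^{-1}g_2$.  These functions are
bounded in $H^1$, and hence in $L^4$, so their $L^2$ norms on $B_{2R}$ are
$O(R^{1/2})$.  Let $\theta(r)$ rise linearly from 0 at $R$ to 1 at $2R$.  Testing
the equation for each function against $\theta$ times the other gives
\begin{equation}
\langle\phi_2,g_1\rangle-\langle g_2,\phi_1\rangle
=2\int\theta'\left(\bar\phi_2\partial_r\phi_1-\phi_1\partial_r\bar\phi_2\right)
+O(R^{1/2}).
\end{equation}
On $B_1$, split $\phi_i$ into its angular mean $\phi_i^0$ and a remainder
$\phi_i^\perp$.  The integral splits in the same way.

For $R<r<2R$, Green's formula gives
\[
4\pi r\left(f\partial_r\phi_1^0-\phi_1^0\partial_rf\right)
=\int_{B_r}(\phi_1-g_1)f_v=O(R),
\]
and likewise for $\phi_2$, with the same $f$ on the left.  Eliminating
$\partial_rf$, we find
$r(\bar\phi_2^0\partial_r\phi_1^0-\phi_1^0\partial_r\bar\phi_2^0)
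=O(R)(|\phi_1^0|+|\phi_2^0|)$.  The angular means therefore contribute
$O(R^{1/2})$.

Next let $I(r)=\int_{B_r}(2|\nabla\phi_1^\perp|^2+v_R|\phi_1^\perp|^2)$.  The
equation for $\phi_1$ and the Poincar\'e inequality on circles give
\[
I\leq2\int_{\partial B_r}|\phi_1^\perp\partial_r\phi_1^\perp|
+2\|\phi_1^\perp\|_{L^2(B_r)}\leq\frac r2I'+\frac I2+r^2 .
\]
Thus $(I/r)'\geq-2$, and $I(r)\leq Cr$ for $r\leq1$.  The same holds for $\phi_2$.
Using the Poincar\'e inequality again, the remainders contribute $O(R)$.

The resolvents at $-1$ thus differ by $O(R^{1/2})$.  By the resolvent identity,
those at a point $y$ at distance 1 from $[0,\infty)$ differ by at most
$C(1+|y|)^2R^{1/2}$.  Integrating against $e^{-ty}$ along this contour proves the
lemma.
\end{proof}

\subsection{Many-body behavior}

\begin{lemma}\label{lem:many}
$|p_L^{v_R}(h)-p_L^w(h)|\leq CL^{-2}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a normalized ground state for one of the two potentials, with
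definite $N_\uparrow$, $N_\downarrow$, and $H\Psi=E\Psi$.  The Feynman--Kac formula
gives $|\Psi|\leq e^{tE}\exp(t\sum\nabla_i^2)|\Psi|$.  Take $t=L^{-2}$ and use
Eq.~\eqref{eq:apriori} and the $L^2$ norm of the heat kernel.  It follows that the
marginal probability density of any $k\leq4$ labeled particles is at most
$CL^{2k}$.

Now take $t=R^{1/10}=L^{-20}$.  For either potential,
$\langle\Psi,e^{-tH}\Psi\rangle$ is the Wiener integral of
$\langle\Psi(X_0),\Psi(X_t)\rangle\prod_{i<j}(1-A_{ij})$.  Here
$A_{ij}\in[0,1]$ vanishes unless particles $i$ and $j$ come within distance $R$
during the time $t$.  We have
\[
\Big|\prod(1-A_{ij})-1+\sum A_{ij}\Big|\leq\sum_{\{ij\}\neq\{kl\}}A_{ij}A_{kl}.
\]
By Lemma~\ref{lem:two}, the terms linear in $A_{ij}$ differ between the two
potentials by at most $CN^2t^{-3}R^{1/2}\leq Ct$.

For the remainder, bound $|\Psi(X_0)||\Psi(X_t)|$ by the mean of the squares and
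use time reversal.  For given Brownian increments, a pair can meet only if its
initial separation is less than $R$ plus its largest relative displacement.  The
probability that two given pairs both meet, integrated over the initial positions
of the three or four particles involved, is therefore at most $CL^4(R^2+t)^2$.
The remainder is at most $CN^4L^8L^4t^2\leq Ct$.

Hence the lowest energy $E'$ for the other potential, in the same sector, obeys
$e^{-tE'}\geq e^{-tE}-Ct$.  Since $tE\ll1$, this gives $E'\leq E+C$.  Exchanging
the two potentials completes the proof.
\end{proof}

\subsection{Momentum cutoff and pairing field}

Fix a smooth nonincreasing function $\chi$ equal to 1 on $[0,1]$ and to 0 on
$[2,\infty)$.  Put $\eta({\bf k})=\chi(k^2/K^2)^{1/2}$ and
$\hat W=\sum_{i<j}\eta_i\eta_jw(r_{ij})\eta_i\eta_j$.  For $\tilde\mu\in[1,3]$, let
$\xi=k^2-\tilde\mu$.  On the Fock space of the modes with $k^2\leq2K^2$, define
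\begin{equation}
\cH(u)=\sum_{{\bf k},\sigma=\pm}(\xi-\sigma h+\nu\eta^2)n_{{\bf k}\sigma}
+\Delta\sum_{\bf k}\left(a^\dagger_{{\bf k}\uparrow}
a^\dagger_{-{\bf k}\downarrow}+\text{h.c.}\right)+\hat W,
\end{equation}
where $u=(h,\Delta)$ and $|u|=|h|+|\Delta|$.  At inverse temperature $\beta=L$, let
\begin{equation}
P(u)=(\beta L^2)^{-1}\ln{\rm Tr}\,e^{-\beta\cH(u)}.
\end{equation}

\begin{lemma}\label{lem:cut}
If $\tilde\mu-\nu=2$ and $|\nu|\leq1/2$, then $|P(h,0)-p(h)|\leq C\delta^2$.
\end{lemma}

\begin{proof}
Restoring the omitted modes, which are free and have positive energy, does not
change the ground-state energy $E_0$ of $\cH(h,0)$.  The ground states of this
model and of the model with potential $w$ both obey Eq.~\eqref{eq:apriori}.  For
either state, $\|(1-\eta_i\eta_j)\Psi\|\leq CL/K$.  The two grand-canonical
Hamiltonians therefore differ in expectation by at most
$CN^2R^{-2}L/K+CL^2/K^2\leq C$.  Also, since $E_0\leq0$ and $\hat W\geq0$,
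\[
0\leq\ln{\rm Tr}\,e^{-\beta\cH}+\beta E_0\leq\ln{\rm Tr}\,e^{-\cH}\leq CL^2 .
\]
Thus $|P(h,0)-p_L^w(h)|\leq C/L$.  Lemmas~\ref{lem:box} and \ref{lem:many} finish
the proof, because $L^{-2/3}=\delta^2$.
\end{proof}

The next two sections prove the following statement.

\begin{proposition}
There are constants $c_0,\epsilon>0$ with this property.  Suppose that $J$ is
large and $\lambda J\leq\epsilon$, and put $h_J=c_0\delta/8$.  Then there are real
numbers $\nu$ and $P_*$, with $|\nu|\leq C\lambda$, such that for
$\tilde\mu=2+\nu$,
\begin{equation}
|P(h,\Delta)-P_*|\leq CJ\delta^2\qquad\text{whenever }|h|\leq h_J,\quad
2h_J\leq\Delta\leq4h_J. \label{eq:prop}
\end{equation}
\end{proposition}

\section{Multiscale expansion \label{sec:rg}}

\subsection{Grassmann representation}

Replace $\hat W$ by $z\hat W$ and $\nu$ by a series
$\nu(z)=\sum_{n\geq1}\nu_nz^n$.  Let $Z(z)$ be the partition function divided by
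its value at $z=0$.  As a power series, $Z(z)$ is the Grassmann Gaussian integral
of $e^V$, where
\begin{equation}
V=-\frac z2\sum_{\sigma,\sigma'}\int w({\bf r}-{\bf r}')\,
\bar\psi_\sigma(t,{\bf r})\bar\psi_{\sigma'}(t,{\bf r}')
\psi_{\sigma'}(t,{\bf r}')\psi_\sigma(t,{\bf r})
-\nu(z)\sum_\sigma\int\bar\psi_\sigma\psi_\sigma .
\end{equation}
In the variables $(\psi_\uparrow,\bar\psi_\downarrow)$ the covariance is
$\eta^2g_u$, with
\begin{equation}
g_u(q)=(-i\omega-h+\xi\sigma_z+\Delta\sigma_x)^{-1},\qquad q=(\omega,{\bf k}).
\end{equation}
Equal-time contractions are normal ordered in the original variables.

Write $\E_\Gamma$ for Gaussian convolution with covariance $\Gamma$, and
$\cR_\Gamma(V)=\ln\E_\Gamma e^V$.  All kernels are power series in $z$ without a
zeroth-order term, and each coefficient is a finite sum of Feynman graphs.  The
norm of a series will always mean $\sum_n2^n\|\text{$n$th coefficient}\|$.

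We use two geometries: space-time $\mathbb{R}^3$, and the torus of side $L=\beta$,
antiperiodic in time.  Let $\Pi$ denote periodization.  The covariance and the
interaction on the torus are the periodizations of those on $\mathbb{R}^3$.

\subsection{Scales and sectors}

Let $\delta_j=M^{-j}$ for $-J_0\leq j\leq J$, where $M^{J_0+1}=K^2$.  There are
$O(J)$ scales.  Define $\chi_{J+1}=0$ and
\begin{equation}
\chi_j=\begin{cases}\chi(k^2/M\delta_j),&j\leq0,\\
\chi(|i\omega-\xi|/\delta_j),&1\leq j\leq J,\end{cases}
\qquad G_j(u)=(\chi_j-\chi_{j+1})g_u .
\end{equation}
Then $\sum_jG_j=\eta^2g_u$.  For Wick ordering we use
\begin{equation}
\Omega_j=\sum_{i=j}^{-1}G_i(0)\quad(j\leq0),\qquad
\Omega_j=\sum_{i=j}^{J-1}G_i(0)\quad(j\geq1).
\end{equation}
In particular, $\Omega_0=\Omega_J=0$.

For $j\geq1$, take a smooth partition of unity in the angle of ${\bf k}$, with
equally spaced pieces of width of order $\delta_j^{1/2}$.  Multiplying its pieces
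by $\chi(|i\omega-\xi|/2\delta_j)$ defines the sector functions $F_{j,s}$.  Their
sum is 1 on the supports of all covariances of scale at least $j$, and of all
sector functions of later scales.  For $j\leq0$ there is one sector, with $F=1$.

In the coordinates
$(\omega/\delta_j,k_\parallel/\delta_j,k_\perp/\delta_j^{1/2})$ centered on a
sector, $F_{j,s}$ has bounded support and bounded derivatives of each order,
uniformly in $j$ and $M$.  By integration by parts, any function $F$ with these
properties satisfies
\begin{equation}
\int(1+\delta_j|x|)^{n_0}|\check F(x)|\,dx\leq C,\qquad n_0=1500.
\label{eq:symbol}
\end{equation}

Let $V_m$ be a translation-invariant antisymmetric kernel with $m$ legs; it may
contain delta functions.  Convolve leg $a$ with $\check F_{j,s_a}$, obtaining
$V_m^{s_1\cdots s_m}$.  With $\bar\delta_j=\min(\delta_j,1)$, set
\begin{equation}
|V_m|_j=\sup_{s_1}\sum_{s_2,\ldots,s_m}\int
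\left[1+\bar\delta_j\,{\rm diam}(x_1,\ldots,x_m)\right]^{n_0}
\left|V_m^{s_1\cdots s_m}\right|dx_2\cdots dx_m ,
\end{equation}
with a sum over internal indices.  On the torus we omit the weight, so that $\Pi$
does not increase the norm.  For a constant $A$ chosen below, define
\begin{equation}
\gamma_j^2=\begin{cases}A\delta_j,&j\leq0,\\A\delta_j^{3/2},&j\geq1,\end{cases}
\qquad
\|V\|_{j,r}=\frac1{\delta_j\gamma_j^2}\sum_{m\geq2}(r\gamma_j)^m|V_m|_j .
\end{equation}

\subsection{Bounds on the covariances}

We give sector labels to a covariance by writing
$\Gamma=\sum_{s,s'}F_s(\tilde F_s\Gamma\tilde F_{s'})F_{s'}$, where $\tilde F_s$ is
a slightly wider sector function equal to 1 on the support of $F_s$.  The middle
factor is the labeled covariance.  It vanishes for all but boundedly many $s'$ at
given $s$.

A covariance has \emph{determinant bound} $\gamma$ if
$|\det[\langle a_i,b_k\rangle\Gamma(X_i,Y_k)]_{i,k\leq n}|\leq\gamma^{2n}$ for all
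$n$, all arguments, and all vectors $a_i,b_k$ of norm at most one.  Such bounds add
when covariances are added, by the Laplace expansion.  Gram's inequality gives
$\gamma^2\leq C\int|\hat\Gamma|\,dq$, with the integral restricted to one sector.
We also use the result of Pedra and Salmhofer\cite{ps} that, for $B\geq0$ and
$E>0$, the covariance $B({\bf k})/[-i\omega+E({\bf k})]$ has a determinant bound
with $\gamma^2\leq C\int B\,d^2k$ at every temperature.  On the torus the
integrals are the corresponding normalized sums.

There are constants $A$ and $c_1$, depending on $M$, for which the following hold
when $j<J$ and $u$ is complex with $|u|\leq c_1\delta_j$.  Labels are those of
scale $j$.
\begin{enumerate}
\item[(i)] Each of $G_j(u)$, $\Omega_j$, and $\Omega_{j+1}$ has determinant bound
$\gamma_j$.  So does any convex combination of one of them with its periodization.
\item[(ii)] $\sup_s\sum_{s'}\int(1+\bar\delta_j|x|)^{n_0}|G_j(u)|\,dx\leq
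A/\delta_j$.
\item[(iii)] The three covariances are bounded pointwise by
$C\gamma_j^2(1+\delta|x|)^{-n_0}$.
\end{enumerate}

To see this for $j\geq1$, note that $|i\omega-\xi|\geq\delta_j/M$ on the support of
$G_j$.  Hence $\delta_j\tilde F_sG_j\tilde F_{s'}$ is a function of the type in
Eq.~\eqref{eq:symbol}, on a support of volume $O(\delta_j^{5/2})$.

For $j\leq0$, subtract $B_j({\bf k})/(-i\omega+k^2+1)$ for each spin, where
$B_j=\chi_j-\chi_{j+1}$ for $j<0$ and $B_0=\chi_0$.  The subtracted term is a
retarded heat kernel that decays on times $\delta_j^{-1}$ and distances
$\delta_j^{-1/2}$, and Ref.~\onlinecite{ps} applies to it.  The remainder is smooth
on the scales $\omega\sim k^2\sim\delta_j$, is supported in $k^2\leq2M\delta_j$,
and is $O[\delta_j/(\omega^2+\delta_j^2)]$.  Gram's inequality applies to it.

The bounds on $\Omega_j$ and $\Omega_{j+1}$ follow by summing geometric series over
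scales.  Momentum sums are bounded by a constant times the corresponding integrals
because $L\delta\gg1$.

At the last scale we need only the real fields in Eq.~\eqref{eq:prop}.  For these,
$\|g_u\|\leq2(\omega^2+\xi^2+\Delta^2)^{-1/2}$.  Since $|i\omega-\xi|^{-1}$ is
integrable and $L\Delta\gg1$, property (i) holds for $\Pi G_J$ with $A$ independent
of $c_0$.  Property (ii) holds with $A$ replaced by a constant that depends on
$c_0$.

\subsection{A single integration}

\begin{lemma}\label{lem:step}
If $\Gamma$ has determinant bound $\gamma_j$, then
$\|\E_\Gamma V\|_{j,r}\leq\|V\|_{j,r+1}$.  If $\Gamma$ also obeys (ii), the part of
$\cR_\Gamma(V)$ of degree $n$ in $V$ has norm $\|\cdot\|_{j,r}$ at most
$C^{n-1}\|V\|_{j,r+3}^n$.  The same bound holds with $n$ different inputs.  The
field-independent terms, per unit space-time volume, are bounded by $C\delta_j^2$
times these expressions.
\end{lemma}

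\begin{proof}
The first statement follows from the determinant bound and the binomial theorem.

For the second we use the tree formula.\cite{sw}  It writes the part of degree $n$
as $1/n!$ times a sum over trees on $n$ copies of $V$.  Each tree line carries
$\Gamma$.  All other contractions form a determinant with entries
$\langle a_i,a_k\rangle\Gamma$, where $a_i$ is a unit vector attached to the $i$th
copy, and these vectors are averaged with a probability measure.

Bound the determinant, then sum over positions and sectors from the leaves toward
the fixed leg.  The weight of the whole graph is at most the product of the weights
of its vertices and tree lines.  There are $(n-2)!/\prod(d_i-1)!$ trees with
degrees $d_i$, and $d!\binom md$ ways to choose the tree legs at a vertex.  Since
$\sum d_i=2(n-1)$, the result is bounded by $(CA/\delta_j\gamma_j^2)^{n-1}$ times
one factor
\[
\sum_m|V_m|_j\sum_dd\binom md\gamma_j^d[(r+1)\gamma_j]^{m-d}
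\leq\delta_j\gamma_j^2\|V\|_{j,r+3}
\]
for each vertex.  In a field-independent term the first sector is also summed.  The
number of sectors times $\delta_j\gamma_j^2$ is $O(\delta_j^2)$ for every $j$.
\end{proof}

\subsection{Change of scale}

Subscripts $2$ and $\geq4$ denote the parts of an interaction with those numbers of
legs.

\begin{lemma}\label{lem:scale}
If $M$ is large enough, then for $i<j$, in either geometry,
\[
\|Q_{\geq4}\|_{j,10}\leq C\|Q_{\geq4}\|_{i,1},\qquad
\|Q_2\|_{j,10}\leq C(\delta_i/\delta_j)\|Q_2\|_{i,1}.
\]
\end{lemma}

\begin{proof}
Put $\varrho=\delta_j/\delta_i$.  In this proof $C$ is independent of $M$.  For
$j\leq0$, the normalization of an $m$-leg kernel changes by $\varrho^{(m-4)/2}$.
For $i\geq0$ it changes by $\varrho^{-1+3(m-2)/4}$, and we must also refine the
sectors.  By Eq.~\eqref{eq:symbol}, refinement costs $C^m$ times the number of
choices of fine sectors that conserve momentum, given all the coarse sectors and
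one fine sector.  Choosing $m-2$ fine sectors freely leaves at most $Cm$ choices
for the last.  The number is therefore at most $C^m\varrho^{-(m-2)/2}$.

For $m=4$ we can do better.  Represent the directions of the four momenta by unit
complex numbers $z_a$.  Their sum $S$ is $O(\delta_j)$, and
\[
(z_1+z_2)(z_1+z_3)(z_1+z_4)=z_1^2S+z_1z_2z_3z_4\bar S .
\]
The three factors on the left add up to $2z_1+S$, so one has modulus at least
$1/3$.  Another is then $O(\delta_j^{1/2})$.  Thus the directions form two
antipodal pairs, to within a bounded number of fine sectors.  The number of choices
is at most $C\varrho^{-1/2}$.

The total factor is $C\varrho^{-1}$ for $m=2$, $C$ for $m=4$, and
$C^m\varrho^{(m-6)/4}$ for $m\geq6$.  The case $i<0<j$ follows by passing through
scale 0.  For $m\geq8$ we have $\varrho^{(m-6)/4}\leq M^{-m/16}$, which absorbs
$(10C)^m$ when $M$ is large.
\end{proof}

Rotational invariance gives a better bound for two legs.  Let $q_F$ be any point
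with $\omega=\xi=0$.

\begin{lemma}\label{lem:radial}
Let a two-leg kernel on $\mathbb{R}^3$ have a scalar symbol $S(\omega,|{\bf k}|)$,
and let $0\leq i<j$.  Then $|S(q_F)|\leq C|S|_i$ and
$|S-S(q_F)|_j\leq C(\delta_j/\delta_i)|S|_i$.
\end{lemma}

\begin{proof}
Fix a sector $s$ of scale $j$.  Multiplying both legs by sums of boundedly many
sector functions of scale $i$ gives a symbol $\tilde S$ that equals $S$ within
distance $\delta_j$ of the support of $F_{j,s}$.  Its inverse Fourier transform $T$
obeys $\int(1+\delta_i|x|)^{n_0}|T|\leq C|S|_i$.  This proves the first claim and
gives $\|\nabla\tilde S\|_\infty\leq C|S|_i/\delta_i$.

Let $\vartheta$ be a radial mollifier supported in $|q|\leq\delta_j$.  The
transform of $\tilde S-\vartheta*\tilde S$ is bounded by
$C\min(1,\delta_j|x|)|T(x)|$.  Its integral with weight $(1+\delta_j|x|)^{n_0}$ is
therefore at most $C(\delta_j/\delta_i)|S|_i$.

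On the sector, $\vartheta*\tilde S-S(q_F)$ depends only on $\omega$ and
$|{\bf k}|$.  Its derivatives of order $n\geq0$ are at most
$C_n\delta_j^{1-n}\|\nabla\tilde S\|_\infty$.  The function
$(|{\bf k}|-\tilde\mu^{1/2})/\delta_j$ has bounded derivatives in the sector
coordinates.  Equation~\eqref{eq:symbol} thus gives the required bound for this
part too.
\end{proof}

\subsection{The infinite system \label{sec:infinite}}

Define $V_{-J_0}=V$ and $V_{j+1}=\cR_{G_j}(V_j)$, dropping field-independent terms
at each step.  For $j<J$, the Wick-ordered interactions $U_j=\E_{\Omega_j}V_j$ obey
\begin{equation}
U_{j+1}=U_j+Q_j(u,U_j),\qquad
Q_j(u,U)=\E_{\Omega_{j+1}}\cR_{G_j(u)}\left(\E_{-\Omega_j}U\right)-U.
\label{eq:flow}
\end{equation}
By Lemma~\ref{lem:step}, $Q_j$ is analytic for $|u|\leq c_1\delta_j$ and small
$\|U\|_{j,10}$, with $\|Q_j\|_{j,1}\leq C\|U\|_{j,10}$.  For $j\neq0$ we have
$\Omega_j=G_j(0)+\Omega_{j+1}$, so $Q_j(0,U)$ has no term linear in $U$.  For $j=0$
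the linear term depends only on $U_{\geq4}$.

We now work on $\mathbb{R}^3$ with $u=0$.  By gauge, spin, and rotational
invariance, all two-leg symbols are scalar functions of $\omega$ and $|{\bf k}|$.

For $j<0$ we have $\xi>0$ on the support of $G_j(0)$, so this covariance is
strictly retarded.  Consequently $U_{-J_0}=V$.  Moreover, for $j\leq0$, no graph
containing $w$ contributes to the two-leg part of $U_j$.  Such a graph has either a
closed fermion loop or a fermion line joining the two ends of an instantaneous
interaction, and both vanish.  Only chains of $\nu$ vertices remain, and they sum
to
\begin{equation}
-\nu\Big[1+\nu\sum_{i<j}G_i(0)\Big]^{-1}. \label{eq:chain}
\end{equation}
By (ii), this differs from $-\nu$ by a kernel of weighted norm $O(|\nu|^2)$.

Let $S_i$ be the two-leg symbol of $Q_i(0,U_i)$ for $0\leq i<J$, and include in
$S_0$ the difference just mentioned, evaluated at $j=0$.  We fix the counterterm by
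\begin{equation}
\nu=\sum_{i=0}^{J-1}S_i(q_F). \label{eq:nu}
\end{equation}
The coefficient of $z^n$ on the right involves only $\nu_1,\ldots,\nu_{n-1}$, so
this determines $\nu(z)$ recursively.  For $j\geq1$, the two-leg symbol of $U_j$ is
then
\begin{equation}
\sum_{0\leq i<j}\left[S_i-S_i(q_F)\right]-\sum_{j\leq i<J}S_i(q_F).
\label{eq:twoleg}
\end{equation}

Let $y$ be the largest of $|\nu|$ and the norms $\|U_j\|_{j,10}$.  The initial
quartic term has norm $O(\lambda)$, and each increment with $j\neq0$ has norm
$O(y^2)$.  Lemma~\ref{lem:scale} gives
$\|(U_0)_{\geq4}\|_{0,10}\leq C(\lambda+Jy^2)$, so the increment at $j=0$ obeys the
same bound.  Now apply Lemma~\ref{lem:scale} to all parts with four or more legs.
For the two-leg parts, use Eq.~\eqref{eq:chain} when $j\leq0$, and apply
Lemma~\ref{lem:radial} to Eqs.~\eqref{eq:nu} and \eqref{eq:twoleg}.  The result is
\begin{equation}
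y\leq C(\lambda+Jy^2).
\end{equation}
If the left side is truncated at order $z^n$, the right side involves only orders
below $n$.  Induction on $n$ therefore proves that, for small $\lambda J$,
\begin{equation}
|\nu|\leq C\lambda,\qquad\|U_j\|_{j,10}\leq C\lambda\quad\text{for all }j.
\label{eq:bounded}
\end{equation}

Each $\nu_n$ is real, because the kernels are real in position space and the
symbols are radial.  It is a finite sum of convergent Feynman integrals that depend
continuously on $\tilde\mu$.  By Eq.~\eqref{eq:bounded}, the series at $z=1$
converges uniformly for $\tilde\mu\in[1,3]$.  The intermediate value theorem gives
a $\tilde\mu$ with $\tilde\mu-\nu(1)=2$, which we fix from now on.

\section{Finite-size effects and external fields \label{sec:finite}}

\subsection{Stability of the flow}

Let $U_j^L$ and $Q_j^L$ denote the flow \eqref{eq:flow} on the torus, with fields
$u$ and the same series $\nu(z)$.  For small inputs and $|u|\leq c_1\delta_j/2$,
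\begin{align}
\|Q_j^L(u,U)-Q_j^L(0,U)\|_{j,1}&\leq C(|u|/\delta_j)\|U\|, \label{eq:a}\\
\|Q_j^L(0,U)-Q_j^L(0,U')\|_{j,1}&\leq
C\left(\|U\|+\|U'\|+1_{j=0}\right)\|U-U'\|, \label{eq:b}\\
\|Q_j^L(0,\Pi U)-\Pi Q_j(0,U)\|_{j,1}&\leq CL^{-1000}\|U\|. \label{eq:c}
\end{align}
The norms on the right are $\|\cdot\|_{j,10}$; in Eq.~\eqref{eq:c} it is the
weighted norm on $\mathbb{R}^3$.  Equation~\eqref{eq:a} is Cauchy's estimate, and
Eq.~\eqref{eq:b} follows from the multilinear bounds of Lemma~\ref{lem:step}.

To prove Eq.~\eqref{eq:c}, consider each of the three operations in
Eq.~\eqref{eq:flow}.  In the tree formula, unfold the periodic images of the
vertices and tree lines.  The torus expression becomes the periodization of the
expression on $\mathbb{R}^3$, except that the determinant contains $\Pi\Gamma$ in
place of $\Gamma$.  There are two cases.

If the graph has diameter greater than $L/2$, we bound the two determinants
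separately.  The weight then supplies a factor $C(\delta L)^{-n_0}=CL^{-1000}$.

Otherwise, by (iii), corresponding entries differ by at most
$C\gamma_j^2L^{-1000}$.  Interpolate linearly between $\Gamma$ and $\Pi\Gamma$, and
use (i) on the minors.  Determinants of size $n$ then differ by at most
$Cn^2L^{-1000}\gamma_j^{2n}$.  The factor $n^2\leq4^n$ raises the parameter $r$ of
the norm by one.

The three operations raise $r$ by at most $2+4+2<9$, which proves
Eq.~\eqref{eq:c}.  The same argument bounds $U^L_{-J_0}-\Pi V$ by
$C\lambda L^{-1000}$.

Take $c_0\leq c_1/2$, and define
\[
x_j=\frac{|u|+c_0\delta}{\delta_j},\qquad
D_j=\frac{\|U_j^L-\Pi U_j\|_{j,10}}{x_j}.
\]
For large $L$ we have $x_j\geq c_0\delta/K^2\geq L^{-1000}$.  Fix $j$ and a complex
$u$ with $|u|\leq c_0\delta_j$, so that $\sum_{i\leq j}x_i\leq4c_0$.  Subtract the
two flows and transfer each increment to scale $j$ by Lemma~\ref{lem:scale}.  This
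costs at most $C\delta_i/\delta_j=Cx_j/x_i$.
Equations~\eqref{eq:bounded}--\eqref{eq:c} give
\begin{equation}
D_j\leq C\lambda+C\sum_{i<j}\left[\lambda+
\left(\lambda+x_i+x_iD_i+1_{i=0}\right)D_i\right].
\end{equation}
Choose $c_0$ small, and then $\epsilon$ small.  As long as the earlier $D_i$ are at
most one, this implies
\[
D_j\leq C\lambda J+\tfrac12\max_{i<j}D_i+CD_0\,1_{j>0}.
\]
Induction, first through the scales $j\leq0$ and then through the others, gives
$D_j\leq C\lambda J$.  Therefore
\begin{equation}
\|U_j^L\|_{j,10}\leq C\lambda J\leq C\epsilon\qquad
\text{for }|u|\leq c_0\delta_j. \label{eq:torus}
\end{equation}

\subsection{Proof of the Proposition}

Let $E_j(u)$ be the field-independent term produced at step $j$ on the torus,
divided by $\beta L^2$.  Lemma~\ref{lem:step} and Eq.~\eqref{eq:torus} give
$|E_j|\leq C\delta_j^2$.  For $j<J$ this holds for all complex
$|u|\leq c_0\delta_j$, and $E_j$ is analytic there.  For $j=J$ it holds for the
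real fields in Eq.~\eqref{eq:prop}, after decreasing $\epsilon$ to allow for the
larger constant in (ii).

The identity $Z(z)=\exp(\beta L^2\sum_jE_j)$ holds for formal power series.  Both
sides are analytic for $|z|<2$, the left side because the Fock space is finite
dimensional.  It therefore holds at $z=1$, and
\begin{equation}
P(u)=P_{\rm free}(u)+{\rm Re}\sum_jE_j(u). \label{eq:sum}
\end{equation}

Exchanging the two spins leaves the interaction unchanged and sends $u$ to $-u$.
Thus $E_j(u)-E_j(0)$ vanishes to second order at $u=0$.  The Schwarz lemma gives
\begin{equation}
|E_j(u)-E_j(0)|\leq C\delta_j^2\left(\frac{|u|}{c_0\delta_j}\right)^2\leq C|u|^2
\qquad(j<J).
\end{equation}
Each of the $O(J)$ scales thus contributes $O(\delta^2)$ to the dependence on $u$.

Finally, with $\varepsilon_{\bf k}=(\xi^2+\Delta^2)^{1/2}$,
\[
P_{\rm free}(u)=\frac1{L^2}\sum_{\bf k}\Big[\varepsilon_{\bf k}-\xi
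+\frac1\beta\sum_\pm\ln\big(1+e^{-\beta(\varepsilon_{\bf k}\pm h)}\big)\Big].
\]
The thermal terms are $O(1/\beta)$.  Also
$0\leq\varepsilon_{\bf k}-|\xi|\leq\Delta^2/\varepsilon_{\bf k}$ and
$L^{-2}\sum_{\bf k}\varepsilon_{\bf k}^{-1}\leq C\ln(K/\Delta)\leq CJ$.
Equation~\eqref{eq:prop} follows from Eq.~\eqref{eq:sum}, with
\[
P_*=L^{-2}\sum_{\bf k}(|\xi|-\xi)+{\rm Re}\sum_{j<J}E_j(0). \qquad\square
\]

\section{Phase diagram at low density \label{sec:phase}}

We can now prove the Theorem.  Fix $n_1$ so large that Eq.~\eqref{eq:small} implies
$\lambda J\leq\epsilon$.

The pressure $P(h,\Delta)$ is convex in $\Delta$.  It is also even in $\Delta$, as
the gauge transformation $a\to ia$ shows.  The Proposition therefore gives
\begin{align}
P(h_J,0)&\leq P(h_J,2h_J)\leq P_*+CJ\delta^2,\\
P(0,0)&\geq2P(0,2h_J)-P(0,4h_J)\geq P_*-CJ\delta^2 .
\end{align}
These inequalities compare the gapless system with gapped systems only.  By
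Lemma~\ref{lem:cut}, the original gas satisfies
\begin{equation}
p(h_J)-p(0)\leq Ch_J^2\ln(1/h_J) \label{eq:zeeman}
\end{equation}
for every sufficiently large $J$ allowed by Eq.~\eqref{eq:dilute}.

Given $\zeta\neq0$, let $h_J$ be the largest of these fields not exceeding
$c'|\zeta|/\ln(2/|\zeta|)$.  If the constant $c'$ is small enough, then $J$ is
large and the right side of Eq.~\eqref{eq:zeeman} is at most $h_J\rho|\zeta|/2$.
Equation~\eqref{eq:legendre} gives
\[
e(\rho,\zeta)-e(\rho,0)\geq\frac12h_J\rho|\zeta|
\geq\frac{c'\rho}{2M}\,\frac{\zeta^2}{\ln(2/|\zeta|)} .
\]
Condition~\eqref{eq:dilute} reads $\delta\geq b^{1/(3n_1)}$.  For small $b$ it holds
whenever $|\zeta|\geq b^{1/(4n_1)}$.  Since $\rho$ is of order one in our units,
Eq.~\eqref{eq:main} follows with $\kappa=1/(9n_1)$.  The inequality is invariant
under a change of the unit of length, so the proof is complete. $\square$

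\section{Conclusions \label{sec:conclusions}}

In the dilute 2D hard-core Fermi gas, any spontaneous polarization is smaller than
a fixed power of the gas parameter.  In the units of Ref.~\onlinecite{drummond} it
is at most $[\max(D,2\Lambda)]^{2\kappa}$.  Above this threshold, the energy cost
of polarization is at least the free-gas cost, up to a constant and a logarithm.
The result involves no nodal approximation and makes no assumption about spatial
order.  The repulsive tail is treated without perturbation theory in $\Lambda$, and
the purely dipolar gas is included.

The theorem has three limitations.  We have not evaluated $\kappa$ or $x_0$, and
the proof does not reach the densities near freezing, where the evidence remains
numerical.  Attractive tails are not covered.  Finally, a polarization below
$(\rho b^2)^\kappa$ is not excluded.

\end{document}
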